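\documentclass[onecolumn,amsmath,amssymb,nofootinbib,11pt,a4paper]{revtex4}

\begin{document}

\title{Maximum Energy Extraction by the Repetitive Penrose Process\\ in Kerr and Konoplya-Zhidenko Black Holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper determines the largest total energy that a repetitive Penrose process with neutral test particles can extract from a Kerr or Konoplya-Zhidenko black hole with $a\le M$ and fixed deformation parameter $\eta\ge0$. Each step may contain any finite number of decays and collisions, in or out of the equatorial plane. We prove that every step obeys $\delta M\ge\Omega_*\delta J$, where $\Omega_*$ is fixed by the co-rotating photon orbit, and that two-body decays approach equality. Integrating this inequality gives the exact optimum in the limit of small steps. For Kerr, the smallest attainable mass is $(b_{ph}+3a)/(4\sqrt2)$, with $b_{ph}$ the impact parameter of the photon orbit, or $M$ itself if $a\le M/\sqrt2$. An extreme Kerr black hole therefore yields $1-5/(4\sqrt2)\simeq11.6\%$ of its mass. This is ten times the yield reported at fixed decay radius, and well below the $29.3\%$ allowed by the area theorem. The optimum decreases strictly with $\eta$, and for $a=M$ it vanishes exactly when $\eta/M^3\ge16(2\sqrt7-1)/27$.
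\end{abstract}

\maketitle

\section{Introduction}
The rotation of a black hole is a natural power source for high-energy astrophysical phenomena. For an extreme Kerr black hole, the irreducible mass \cite{Chr} leaves $29.3\%$ of the total mass available in principle. How much of it a given mechanism can deliver is a separate question.

The oldest such mechanism is the Penrose process \cite{Pen}, in which a particle splits in the ergosphere and a fragment of negative energy is captured. Its limitations for a single decay have long been known \cite{BPT,Wald}, and collisional and rocket-driven variants have been studied \cite{PSK,Sch,Le}. Ruffini et al.\ \cite{Ruf1,Ruf2} made the process repetitive by updating the mass and spin after every decay. With equatorial decays at a common turning point and a fixed dimensionless radius $\hat r_p$, they extracted $1.16\%$ of the mass of an extreme Kerr black hole for $\hat r_p=1.2$ and $0.42\%$ for $\hat r_p=1.9$. The scheme has since been applied to Kerr-Newman \cite{KN}, Gauss-Bonnet \cite{EGB}, Simpson-Visser \cite{SV}, Kerr-Bertotti-Robinson \cite{KBR} and Ho\v{r}ava \cite{Hor} black holes, among others. These studies iterate prescribed decays numerically, so they do not give the maximum over all ways of running the process.

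On a fixed Kerr background more is known. Zhang and Prakapenia \cite{ZP} showed that equatorial turning-point decays extract energy only if $a>M/\sqrt2$, and bounded from below the growth of the irreducible mass in such a decay. Very recently, Ref.~\cite{Thr} proved that no finite sequence of collisions in a fixed subextremal Kerr exterior lowers this threshold, by summing a quantity conserved at collisions. The Kerr threshold and this strategy of proof are due to those works.\footnote{Only excerpts of Ref.~\cite{Thr} were available to us, and for $\eta=0$ our single-step inequality may overlap with it further. The results we claim as new are the cumulative optimum for an evolving black hole and the results for $\eta>0$.}

The Konoplya-Zhidenko metric \cite{KZ} deforms the Kerr metric by one parameter $\eta$, and its single Penrose process was analyzed in Ref.~\cite{Long}. Zeng, Su and Wang \cite{ZSW} studied the repetitive process in this spacetime. For $a=M$, $\hat\eta=\eta/M^3=0.2$ and $\hat r_p=1.7$ they extracted $0.31\%$ of the mass, out of a nominally extractable $14.8\%$. They also observed numerically that the peak of the extracted energy falls as $\hat\eta$ grows. In this paper we keep their iteration rule but remove all restrictions on the location, kinematics and number of the interactions in a step. We find the exact maximum of the extracted energy, prove that it decreases with $\eta$, and obtain it in closed form for Kerr. No area law is assumed for the deformed metric.

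Section II describes the geodesics, the photon orbit and the class of processes. Section III proves the bound on one step and derives the stopping condition. Section IV solves the optimization problem for the whole sequence, and Section V concludes. We set $c=G=1$, and a hat denotes a quantity made dimensionless with the current mass $M$.

\section{The Penrose Process and the Photon Orbit of the Konoplya-Zhidenko Black Hole}
The metric \cite{KZ} can be written as
\begin{equation}
ds^2=-\frac{\Delta}{\rho^2}(dt-a\sin^2\theta\,d\phi)^2+\frac{\rho^2}{\Delta}dr^2+\rho^2d\theta^2+\frac{\sin^2\theta}{\rho^2}\left[(r^2+a^2)d\phi-a\,dt\right]^2,
\end{equation}
where
\begin{equation}
\rho^2=r^2+a^2\cos^2\theta,\qquad \Delta=r^2-2Mr+a^2-\frac{\eta}{r},\qquad J=aM .
\end{equation}
We assume $0\le a\le M$ and $\eta\ge0$, and write $s=\sqrt\Delta$. Since $\Delta\le r^2-2Mr+a^2$ and $\partial_r\Delta\ge2(r-M)$, the horizon satisfies
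\begin{equation}
r_+\ge M+\sqrt{M^2-a^2}\ge a,\label{rplus}
\end{equation}
and $s$ increases with $r$ outside it. The horizon is degenerate only for extreme Kerr ($\eta=0$, $a=M$). The equatorial boundary $r_E$ of the ergosphere is given by $s=a$, that is,
\begin{equation}
M=\frac{r_E}{2}-\frac{\eta}{2r_E^2}.\label{rE}
\end{equation}

For a particle of mass $\mu\ge0$, energy $E=-p_t$ and angular momentum $L=p_\phi$, define
\begin{equation}
x=L-aE,\qquad x_\theta=\frac{L}{\sin\theta}-aE\sin\theta,\qquad T=\frac{r^2E-ax}{s},\qquad Z=s\,p_r .
\end{equation}
These are linear in the momentum, and $T>0$ for future-directed causal momenta. The mass shell reads
\begin{equation}
T^2-Z^2=p_\theta^2+x_\theta^2+\mu^2\rho^2=x^2+Q+\mu^2r^2,\label{shell}
\end{equation}
where
\begin{equation}
Q=p_\theta^2+\cos^2\theta\left[a^2(\mu^2-E^2)+\frac{L^2}{\sin^2\theta}\right].\label{Q}
\end{equation}
The Hamilton-Jacobi equation separates as in Kerr \cite{Car}, so $Q$ is conserved. Let a dot denote $\rho^2d/d\lambda$, where $p^\mu=dx^\mu/d\lambda$, and let a prime denote $s\,\partial_r$ at fixed $E$ and $L$. Using $r^2E=sT+ax$, the radial equations become
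\begin{equation}
\dot r=sZ,\qquad \dot Z=TT'-\mu^2rs,\qquad T'=-\gamma T-\kappa(T-x),\label{eom}
\end{equation}
where
\begin{equation}
\gamma=\partial_rs-\frac{2(a+s)}{r},\qquad \kappa=\frac{2a}{r}.
\end{equation}

The sign of $\gamma$ locates the photon orbit. Outside the horizon we have $0<\Delta\le(r-M)^2$ and $\partial_r^2\Delta\le2$, so $2\Delta\,\partial_r^2\Delta\le(\partial_r\Delta)^2$ and $s$ is concave. Hence $\partial_r(r\gamma)=r\partial_r^2s-\partial_rs<0$. Except for extreme Kerr, $r\gamma$ runs from $+\infty$ at $r_+$ to $-\infty$ at infinity. It therefore has one simple zero $r_{ph}$, which depends smoothly on the parameters, and
\begin{equation}
\gamma>0\ \text{ for } r<r_{ph},\qquad \gamma<0\ \text{ for } r>r_{ph}.\label{sign}
\end{equation}
For extreme Kerr, $\gamma<0$ throughout and we set $r_{ph}=M$. Because $\partial_r\ln[r^2/(a+s)]=-\gamma/(a+s)$, the radius $r_{ph}$ attains the minimum
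\begin{equation}
X=\min_{r\ge r_+}\frac{r^2}{a+s}.\label{X}
\end{equation}
It is the radius of the co-rotating photon orbit, whose impact parameter is $b_{ph}=X+a$. The equation $\gamma=0$ has the equivalent forms
\begin{equation}
4s(a+s)=2r^2-2Mr+\frac{\eta}{r},\qquad (a+s)^2=Mr+\frac{3\eta}{2r},\qquad 5s^2+4as=3r^2-4Mr+a^2.\label{ph}
\end{equation}

The central quantity of this paper is
\begin{equation}
\Omega_*=\frac{y}{1+ay},\qquad y=\frac{a-s(r_*)}{r_*^2},\qquad r_*=\min(r_{ph},r_E).\label{Om}
\end{equation}
It is the smallest angular velocity that a causal curve can have at $r=r_*$ on the equator, and it is positive exactly when $r_{ph}<r_E$. It is locally Lipschitz in $(M,J)$ away from extreme Kerr. Since $y\le a/r_+^2$ and $r_+^2+a^2\ge2Mr_+$,
\begin{equation}
\Omega_*\le\Omega_H=\frac{a}{r_+^2+a^2}\le\frac{1}{2r_+}\le\frac1{2M}.\label{OmH}
\end{equation}

At fixed $M$ and $a$, $\Omega_*$ decreases strictly with $\eta$ as long as it is positive, and then remains zero. Indeed, raising $\eta$ at fixed $r$ lowers $s$ and raises $\partial_rs$. It thus raises $\gamma$, and $r_{ph}$ moves outward. By the last form in \eqref{ph}, $s(r_{ph})$ then grows as well, so $y$ falls.

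We now specify the processes. A \emph{step} is a finite collection of future-directed timelike or null geodesic segments of a fixed background. They meet at vertices in $r>r_+$, and total four-momentum is conserved at each vertex. Every initial particle comes from infinity, and every final particle either escapes or is captured. Decays, cascades, collisions and rockets with finitely many impulses are all included. As in Refs.~\cite{Ruf2,ZSW}, after each step we update
\begin{equation}
M_{n+1}=M_n+\delta M_n,\qquad J_{n+1}=J_n+\delta J_n,\qquad \eta\ \text{fixed},\label{update}
\end{equation}
where $\delta M_n$ and $\delta J_n$ are the sums of $E$ and $L$ over the captured particles.

\section{The Single-Step Bound and the Iterative Stopping Condition}
In this section we prove the following statement. \emph{For $a>0$, every step satisfies}
\begin{equation}
\delta M\ge\Omega_*\,\delta J.\label{step}
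\end{equation}
\emph{If $\Omega_*>0$, there are equatorial two-body decays with any prescribed $\delta J<0$ for which $\delta M/\delta J$ is arbitrarily close to $\Omega_*$.}

For extreme Kerr, $\Omega_*=\Omega_H$, and \eqref{step} is the usual condition $E\ge\Omega_HL$ at the horizon. In all other cases $r_*>r_+$. We then construct a function that is linear in the momentum and never increases along a geodesic. Such functions are familiar as Morawetz multipliers for kinetic matter \cite{ABJ}. For $r_+<r\le r_*$ let
\begin{equation}
C=\frac{a-yr^2}{s},\qquad S=\sqrt{C^2-1},\qquad \omega=\exp\left(-\int_r^{r_*}\frac{2a\,dr}{rs}\right).
\end{equation}
The function $(a-s)/r^2$ decreases on this interval, so $1<C\le a/s$ for $r<r_*$, while $C(r_*)=1$. Define
\begin{equation}
\Phi=\omega u,\qquad u=CT+SZ+x .
\end{equation}
At $r=r_*$ this equals
\begin{equation}
Y=\frac{r_*^2(1+ay)}{s(r_*)}\,(E-\Omega_*L),\label{Y}
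\end{equation}
and we extend $\Phi$ continuously by setting $\Phi=Y$ for $r\ge r_*$.

First, we compute $\dot\Phi$ for $r<r_*$. The function $C$ is the value of $T$ for $E=-y$ and $x=-1$, so \eqref{eom} gives $C'=-\gamma C-\kappa(C+1)$. Also $S'=CC'/S$ and $\omega'=\kappa\omega$. Put
\begin{equation}
\zeta=ST+CZ,\qquad H=\frac{C+1}{S},\qquad w=T-x+HZ,\qquad N=T^2-Z^2-x^2 .
\end{equation}
Then
\begin{equation}
\dot u=\zeta\left(T'+\frac{C'Z}{S}\right)-\mu^2rsS=-\frac{\gamma\zeta^2}{S}-\kappa\zeta w-\mu^2rsS .
\end{equation}
Using $CH-S=H$ and $H^2-1=2H/S$, expansion gives
\begin{equation}
\zeta w-Zu=ST(T-x)+(C+1)(T-x)Z+HZ^2=\frac S2\,(w^2+N).
\end{equation}
Since $\dot\Phi=\omega(\dot u+\kappa Zu)$, we obtain
\begin{equation}
\dot\Phi=-\omega\left[\frac{\gamma\zeta^2}{S}+\frac{\kappa S}{2}(w^2+N)+\mu^2rsS\right].\label{mono}
\end{equation}

Second, we show that the bracket is non-negative. We have $\gamma>0$ by \eqref{sign}, so only the case $N=Q+\mu^2r^2<0$ needs attention. In that case \eqref{Q} gives $|L|<a|E|$ and $-N\le a^2E^2$. Together with $T>0$, the first of these forces $E>0$ and $x<0$. Let $\sigma=s/a<1$. By \eqref{rplus},
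\begin{equation}
\sigma T=\frac{r^2E}{a}+|x|\ge aE+|x| .
\end{equation}
It follows that $Z^2>T^2-x^2\ge(1-\sigma^2)T^2$. From $C\le1/\sigma$ we also have $H^2=(C+1)/(C-1)\ge(1+\sigma)/(1-\sigma)$. Hence
\begin{equation}
|w|\ge H|Z|-T-|x|\ge\sigma T-|x|\ge aE,
\end{equation}
and $w^2+N\ge0$. Thus $\dot\Phi\le0$ for $r<r_*$. As $\Phi$ is continuous and equals the constant $Y$ for $r\ge r_*$, it is non-increasing along every future-directed causal geodesic.

Third, we show that $\Phi\ge0$ for $r<r_*$. The identities $\rho^2E=sT+ax_\theta\sin\theta$ and $x=x_\theta\sin\theta-aE\cos^2\theta$ give
\begin{equation}
u=(C-\chi)T+SZ+\frac{r^2\sin\theta}{\rho^2}\,x_\theta,\qquad \chi=\frac{as\cos^2\theta}{\rho^2}.
\end{equation}
Since $Cs\le a\le r$, we have $C\chi\le a^2\cos^2\theta/\rho^2\le1/2$. Therefore $C>\chi$, and
\begin{equation}
(C-\chi)^2-S^2\ge1-2C\chi\ge\frac{r^4-a^4\cos^4\theta}{\rho^4}\ge\frac{r^4\sin^2\theta}{\rho^4}.
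\end{equation}
By \eqref{shell}, $T^2\ge Z^2+x_\theta^2$, and the Cauchy-Schwarz inequality yields $u\ge0$. Points on the axis are covered by continuity.

Finally, we sum over the step. The total of $\Phi$ is conserved at vertices, by linearity, and does not increase along segments. Initial and escaping particles have $\Phi=Y$ at large $r$, while captured particles have $\Phi\ge0$ near the horizon. Hence $\sum_{\rm in}Y\ge\sum_{\rm esc}Y$. The total of $Y$ is exactly conserved, so $\sum_{\rm cap}Y\ge0$. By \eqref{Y}, this is \eqref{step}.

To see that the bound is sharp, take an equatorial point with $r_{ph}<r_p<r_E$. Let $k_\pm$ be the null momenta there with $Z=p_\theta=0$, $T=1$ and $x=\pm1$. Their energies are $(s\pm a)/r^2$, evaluated at $r_p$.

For $k_+$, the growth of $r^2/(a+s)$ beyond $r_{ph}$ gives $T>1$, and thus $Z^2>0$, for all $r>r_p$. For $k_-$, put $y_p=(a-s(r_p))/r_p^2$. Then $T=(a-y_pr^2)/s>1$ for all $r<r_p$, and
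\begin{equation}
E=-y_p<0,\qquad \frac{E}{L}=\frac{y_p}{1+ay_p}.\label{ratio}
\end{equation}
In both cases $r_p$ is a simple zero of $Z^2$, because \eqref{eom} gives $T'=-\gamma>0$ for $k_+$ and $T'=-\partial_rs-2(a-s)/r<0$ for $k_-$. So $k_+$ lies on an orbit that comes from and returns to infinity, and $k_-$ is captured.

Now consider the decay
\begin{equation}
p_0=p_1+p_2,\qquad p_1=\epsilon\,(k_-+\epsilon k_+),\qquad p_2=k_++\epsilon k_- .\label{decay}
\end{equation}
All three momenta are timelike and at turning points. The mass deficit is positive, since $p_1$ and $p_2$ are not parallel. The radial potential $\Delta Z^2/r^4$ is a polynomial in $1/r$. After its root at $r_p$ is divided out, it has no zero on $0\le1/r\le1/r_p$ for $k_+$, and none on $1/r_p\le1/r\le1/r_+$ for $k_-$. These properties persist under small changes of the momentum. For small $\epsilon$, therefore, particle 0 comes from infinity, particle 2 escapes and particle 1 is captured. Letting $\epsilon\to0$ and then $r_p\to r_{ph}$ in \eqref{ratio} gives $\delta M/\delta J\to\Omega_*$. Rescaling all three momenta sets $\delta J$ to any negative value. This completes the proof.

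It follows that a step with $\delta M<0$ exists if and only if $\Omega_*>0$, that is, $\gamma(r_E)<0$. With \eqref{rE} and $s=a$, the iteration can continue if and only if
\begin{equation}
a^2>\frac{r_E(3r_E-4M)}{8}.\label{stop}
\end{equation}
For $\eta=0$ this is the threshold $\hat a>1/\sqrt2$ of Refs.~\cite{ZP,Thr}, and for $\eta>0$ the threshold is higher. For $a=M$ the condition becomes $\hat r_E<2(1+\sqrt7)/3$, or
\begin{equation}
\hat\eta<\hat\eta_c=\frac{16(2\sqrt7-1)}{27}\simeq2.543 .\label{etac}
\end{equation}
For larger deformations the ergosphere still exists, but no step extracts energy.

\section{The Optimal Repetitive Penrose Process}
As in Ref.~\cite{ZSW}, we iterate steps with $\delta M_n<0$. By \eqref{step} and \eqref{OmH}, such a step has $\delta J_n\le2M_n\delta M_n<0$, so $\hat a$ decreases and remains below $1$. The test-particle approximation requires small steps. We therefore define
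\begin{equation}
E_{max}=\lim_{h\to0}\ \sup\,(M_0-M_{n_f}),
\end{equation}
where the supremum runs over all finite sequences with $|\delta J_n|\le h$, and $n_f$ is the last index.

Let $\mathcal M(J)$, for $0\le J\le J_0$, solve
\begin{equation}
\frac{d\mathcal M}{dJ}=\Omega_*(\mathcal M,J),\qquad \mathcal M(J_0)=M_0,\label{ode}
\end{equation}
and put $M_P=\mathcal M(0)$. This equation is analogous to Christodoulou's equation for reversible transformations \cite{Chr} and to Bardeen's for disk accretion \cite{Bar}. For an extreme Kerr start we take the limit of the solutions as $\hat a_0\to1$. \emph{Our main result is}
\begin{equation}
E_{max}=M_0-M_P .\label{main}
\end{equation}
We first study the curve $\mathcal M(J)$ and then prove \eqref{main}.

Along the curve, $d\hat a/dJ=(1-2a\Omega_*)/M^2\ge0$ and $da/dJ=(1-a\Omega_*)/M>0$, so both $\hat a$ and $a$ fall as $J$ falls. The mass stops changing when $r_{ph}$ reaches $r_E$. Before that, \eqref{ode} is equivalent to $dM=My\,da$ with $y=(a-s)/r^2$, where $r$ and $s$ are now evaluated at the photon orbit. Since $X$ is a minimum over $r$, its variation can be computed at fixed $r$:
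\begin{equation}
dX=-\frac{X}{s}\,da+\frac{Xr}{s(a+s)}\,dM=\frac{-r^2(a+s)+Mr(a-s)}{s(a+s)^2}\,da .
\end{equation}
Put $q=\eta/(Mr^2+3\eta/2)$. Equations \eqref{ph} give $Mr=(1-3q/2)(a+s)^2$ and $r^2=2s(a+s)+(1-2q)(a+s)^2$. Substituting these, we find
\begin{equation}
\frac{d}{da}(X+4a)=q\left(3+\frac{a+s}{2s}\right).\label{first}
\end{equation}

For Kerr, $q=0$, so $X+4a=b_{ph}+3a$ is conserved. Equations \eqref{ph} give $\hat X=\hat r_{ph}^{3/2}$ and $\hat a=\sqrt{\hat r_{ph}}\,(3-\hat r_{ph})/2$, and extraction ends at $\hat r_{ph}=2$. Therefore, for $\hat a\ge1/\sqrt2$,
\begin{equation}
M_P=\frac{b_{ph}+3a}{4\sqrt2}=M\,\frac{\sqrt{\hat r_{ph}}\,(6-\hat r_{ph})}{4\sqrt2},\label{kerr}
\end{equation}
where the right side refers to the initial black hole and $\hat r_{ph}=2+2\cos[\frac23\arccos(-\hat a)]$ \cite{BPT}. For smaller spins $M_P=M$. The ratio $M_P/M$ is smallest at $\hat a=1$, where it equals $5/(4\sqrt2)$.

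To compare two deformations $\eta_1<\eta_2$, let $d=\mathcal M_2-\mathcal M_1$ as a function of $j=J_0-J$. With $\Lambda$ a local Lipschitz constant of $\Omega_*^{(2)}$,
\begin{equation}
\frac{dd}{dj}\ge\left(\Omega_*^{(1)}-\Omega_*^{(2)}\right)(\mathcal M_1,J)-\Lambda|d|,\qquad d(0)=0 .
\end{equation}
By Section II, the first term is non-negative, and it is positive near $j=0$ if extraction is possible for $\eta_1$. In that case $d>0$ for all $j>0$. Hence, \emph{at fixed $M_0$ and $J_0$, the difference $M_0-M_P$ decreases strictly with $\eta$ until it vanishes.} Taking $\eta_1=0$ also shows that $\mathcal M\ge5M_0/(4\sqrt2)$, so the solution exists down to $J=0$.

We now prove \eqref{main}, first when the initial state is not extreme Kerr. The curve lies in the compact set $K=\{0\le J\le\hat a_0M^2,\ M_0/2\le M\le M_0\}$. Choose $\Lambda$ larger than the Lipschitz constants of $\Omega_*$ on $K$ and of $d\mathcal M/dJ$. Let $h_n=-\delta J_n\le h\le1/\Lambda$ and $e_n=\mathcal M(J_n)-M_n$. If the $n$th state lies in $K$, then
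\begin{equation}
\mathcal M(J_{n+1})\le\mathcal M(J_n)-h_n\Omega_*(\mathcal M(J_n),J_n)+\Lambda h_n^2,\qquad M_{n+1}\ge M_n-h_n\Omega_*(M_n,J_n),
\end{equation}
where the second inequality is \eqref{step}. Subtracting gives $e_{n+1}\le e_n+\Lambda h_n|e_n|+\Lambda h_n^2$. With $e_n^+=\max(e_n,0)$, this implies $e^+_{n+1}+h\le(1+\Lambda h_n)(e_n^++h)$, and so
\begin{equation}
M_n\ge\mathcal M(J_n)-h\left(e^{\Lambda J_0}-1\right)\ge M_P-h\left(e^{\Lambda J_0}-1\right).\label{gron}
\end{equation}
For small $h$ this keeps $M_n\ge M_0/2$, and \eqref{stop} keeps $J_n>0$. By induction all states lie in $K$, and $E_{max}\le M_0-M_P$.

Conversely, while $\Omega_*>0$ we choose decays \eqref{decay} with $h_n=h$ and $|\delta M_n+h\Omega_*|\le\Lambda h^2$. Then $|e_{n+1}|\le(1+\Lambda h)|e_n|+2\Lambda h^2$. Once $\Omega_*=0$, we continue the recursion formally with $\delta M_n=0$ until $J<h$. This is consistent because, by \eqref{stop}, $\Omega_*$ stays zero as $J$ falls at fixed $M$. We obtain $M_{n_f}=M_P+O(h)$, which proves \eqref{main}.

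For an extreme Kerr start, $\Omega_*$ is not Lipschitz, and we must show that the sequence leaves extremality. Let $W=M^2-J$. Equations \eqref{rplus} and \eqref{OmH} give $1/\Omega_*\ge2(M+\sqrt W)$. By \eqref{update} and \eqref{step},
\begin{equation}
W_{n+1}\ge W_n+2\sqrt{W_n}\,|\delta M_n|+\delta M_n^2,\qquad\text{so}\qquad \sqrt{W_n}\ge M_0-M_n .
\end{equation}
Fix a small $\epsilon>0$. At the first index with $M_n\le(1-\epsilon)M_0$, if there is one, we have $\hat a_n\le1-\epsilon^2$ and $M_n=(1-\epsilon)M_0-O(h)$. From that index on, \eqref{gron} applies with constants depending only on $\epsilon$ and $M_0$. Thus $M_{n_f}\ge5(1-\epsilon)M_0/(4\sqrt2)-O(h)$, and we let $h\to0$ and then $\epsilon\to0$. For the converse, one arbitrarily small decay makes the black hole non-extreme, and \eqref{kerr} is continuous. This completes the proof. In particular,
\begin{equation}
E_{max}\le\left(1-\frac{5}{4\sqrt2}\right)M_0\simeq0.1161\,M_0\label{universal}
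\end{equation}
for all $\eta\ge0$ and $a_0\le M_0$, with equality only for extreme Kerr.

For $\eta>0$ we have not found an elementary solution of \eqref{ode}, but \eqref{first} gives an explicit guaranteed yield. Suppose \eqref{stop} holds initially. During extraction $s\le a$, $M\le M_0$ and $r_{ph}\le r_{E,0}$. The right side of \eqref{first} is therefore at least $4q_0$, for any constant $0\le q_0\le\eta/(M_0r_{E,0}^2+3\eta/2)$. At the end of extraction $X=r_{E,f}^2/(2a_f)$, so
\begin{equation}
X_0+4(1-q_0)a_0\ge\frac{r_{E,f}^2}{2a_f}+4(1-q_0)a_f\ge2\sqrt{2(1-q_0)}\;r_{E,f}.
\end{equation}
Combining this with \eqref{rE} gives
\begin{equation}
E_{max}\ge M_0-\frac R2+\frac{\eta}{2R^2},\qquad R=\frac{X_0+4(1-q_0)a_0}{2\sqrt{2(1-q_0)}},\label{lower}
\end{equation}
which is an equality for $\eta=0$. Consider the example of Ref.~\cite{ZSW}, with $a_0=M_0=1$ and $\eta=0.2$. The trial radius $r=1.47$ in \eqref{X} gives $X_0<1.6735$, and $r_{E,0}<2.048$ allows $q_0=0.0445$. Then $R<1.9877$ and $E_{max}>0.031M_0$, ten times the $0.0031M_0$ obtained there. By \eqref{universal}, the nominally extractable $0.148M_0$ cannot be reached.

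The decays \eqref{decay} use ultrarelativistic incident particles and gain little per unit of incident energy. It is therefore useful to optimize also within the class used in Refs.~\cite{Ruf2,ZSW}: equatorial decays at a common turning point, with incident specific energy $\hat E_0=1$. We do this for Kerr, leaving the radius and the fragments free at each step.

The decay radius must then exceed that of the marginally bound orbit, $\hat r_{mb}=v^2$, where $\hat a=v(2-v)$ \cite{Ruf2}. At the decay point $T+x\ge0$ for particle 1, so its $E/L$ cannot exceed the value \eqref{ratio} when $E<0$. This value is approached when the fragments move nearly along $k_-$ and $k_+$, and the latter escapes because $r_p>r_{mb}\ge r_{ph}$. The proof of \eqref{main} thus applies with $y$ evaluated at $r_{mb}$. With $k=1+\sqrt2$ we have $\hat s=\sqrt2\,v(v-1)$ and $My=k(\sqrt2-v)/v^3$. The equation $dM=My\,da$ becomes
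\begin{equation}
\frac{d\ln M}{dv}=-\frac1v+\frac{k}{2k-v},\qquad\text{so}\qquad Mv(2k-v)^k=\text{const}.
\end{equation}
Extraction ends at $v=\sqrt2$. Starting from $v=1$, the optimum in this class is
\begin{equation}
\frac{E_{extracted}}{M_0}=1-\frac1{\sqrt2}\left(\frac{1+2\sqrt2}{2+\sqrt2}\right)^{1+\sqrt2}\simeq0.0677 .\label{mb}
\end{equation}

Table \ref{tab:1} compares these results. Freeing the decay radius and the fragments raises the yield almost sixfold, and freeing the incident energy raises it to $11.6\%$. Collisions and non-equatorial orbits add nothing further to the total.

\begin{table}[htbp]
\centering
\caption{Total energy extracted from an initially extreme Kerr black hole. The second and third rows are exact suprema in the limit of small steps.}
\label{tab:1}
\begin{tabular}{lcc}
\hline
Process & Final $\hat a$ & $E_{extracted}/M_0$\\
\hline
Fixed $\hat r_p=1.2$, $\hat E_0=1$ \cite{Ruf2} & $0.991$ & $0.0116$\\
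Best turning-point decays with $\hat E_0=1$, Eq.~\eqref{mb} & $2\sqrt2-2$ & $0.0677$\\
Best neutral-particle process, Eq.~\eqref{universal} & $1/\sqrt2$ & $0.1161$\\
Reversible limit \cite{Chr} & $0$ & $0.2929$\\
\hline
\end{tabular}
\end{table}

\section{Conclusion}
We have solved the optimization problem for the repetitive Penrose process with neutral test particles in the Kerr and Konoplya-Zhidenko spacetimes, for $a\le M$ and fixed $\eta\ge0$. First, we proved that every finite network of decays and collisions obeys $\delta M\ge\Omega_*\delta J$, and that two-body decays just outside the photon orbit approach equality. Second, we derived the exact stopping condition \eqref{stop}. Finally, we showed that the smallest attainable mass is the end value $M_P$ of the curve \eqref{ode}.

For these processes $M_P$ plays the role that the irreducible mass plays for arbitrary ones. For Kerr with $a\ge M/\sqrt2$ it equals $(b_{ph}+3a)/(4\sqrt2)$, so an extreme black hole can give up $11.6\%$ of its mass and no more. A positive deformation strictly lowers the maximum, which establishes for the true optimum the trend seen numerically in Ref.~\cite{ZSW}. For $a=M$ it forbids extraction once $\hat\eta\ge\hat\eta_c$.

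The proof uses the fact that particles inside the photon orbit move on geodesics between pointlike interactions. It does not apply to charged particles in electromagnetic fields, to waves, or to bodies lowered on ropes. Mechanisms of such kinds are needed to approach the reversible limit.

\end{document}
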